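\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\mce}{\mathcal E}
\newcommand{\mch}{\mathcal H}
\newcommand{\mca}{\mathcal A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Resonance asymptotics on cylinders]
{A short proof of the resonance asymptotics for potential scattering on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christiansen's asymptotics for the number of
resonances, on a fixed sheet, of a Schr\"odinger operator on a cylinder or
half-cylinder. We recover both the sharp bound on the leading constant and
its value under her nondegeneracy condition.
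\end{abstract}

\maketitle

\section{Introduction}

This note concerns the resonances of a compactly supported potential on an
infinite cylinder. We give simpler proofs of the two main theorems of
Christiansen \cite{chr04}, with no additional hypotheses.

Take a compact connected Riemannian manifold $Y$, and impose Dirichlet or
Neumann conditions on its boundary if it has one. On $X=\Real\times Y$ put
$\Delta=-\partial_x^2+\Delta_Y\geq0$, and let
$V\in L^\infty_{\rm comp}(X;\Complex)$ be nonzero. After a translation, the
smallest closed interval whose product with $Y$ contains $\supp V$ has the
form $[-b,b]$. Thus
$$2b=\max_{(x,y),(x',y')\in\supp V}|x-x'|.$$

Choose an orthonormal basis $\{\phi_l\}$ of $L^2(Y)$ with
$\Delta_Y\phi_l=\sigma_l^2\phi_l$, and write $\nu_1^2<\nu_2^2<\cdots$ for the
distinct values of the $\sigma_l^2$. The resolvent
$R_V(z)=(\Delta+V-z)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues
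meromorphically to the Riemann surface $\hat Z$ of the functions
$r_j(z)=(z-\nu_j^2)^{1/2}$ \cite{gui,mel}. Its poles are the resonances. A
sheet of $\hat Z$ is a copy of $\Complex\setminus[\nu_1^2,\infty)$, labeled
by the finite set $\mce$ of those $j$ for which $\Im r_j<0$ there. Put
$$\tilde\mce=\{l:\sigma_l^2=\nu_j^2\text{ for some }j\in\mce\},
\qquad N=\#\tilde\mce .$$
Given a sheet, $j_0\in\mce$ and $\alpha>0$, we count with multiplicity
$$n_\alpha(r)=\#\{\text{poles $z$ of $R_V$ on the sheet}:\
|r_{j_0}(z)|<r,\ \Im r_{j_0}(z)<-\alpha\}.$$

\begin{thm}[{\cite[Theorem 1.1]{chr04}}]\label{t:main}
There is a constant $c_{V,\mce}$, depending only on $V$ and the sheet, such
that for every $\alpha>0$
$$n_\alpha(r)=c_{V,\mce}\,r+o_\alpha(r),\qquad
0\leq c_{V,\mce}\leq\frac{4bN}{\pi}.$$
\end{thm}

The second theorem gives a condition under which the bound is attained.

\begin{thm}[{\cite[Theorem 1.2]{chr04}}]\label{t:constant}
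Let $\mce=\{j_0\}$, where $\nu_{j_0}^2$ is a simple eigenvalue of $\Delta_Y$
with normalized eigenfunction $\phi$. Put
$v(x)=\int_YV(x,y)|\phi(y)|^2\,d{\rm vol}_Y$, and assume that for some
$C,\epsilon>0$
\begin{equation}\label{e:hyp}
|V(x,y)|\leq C|v(x)|\quad\text{when }\ b-\epsilon<|x|\leq b .
\end{equation}
Then $c_{V,\mce}=4b/\pi$.
\end{thm}

We keep the reduction to a finite determinant made in \cite{chr04}, which
follows Froese \cite{fro}. The rest is shortened in three ways.
\begin{enumerate}
\item For Theorem \ref{t:main} we bound the determinant by the spectral
theorem and a count of the rank. The weighted resolvent estimates and the
estimates of matrix entries in \cite[Lemmas 3.1--3.3]{chr04} are not needed.
\item We count zeros directly from the factorization of a bounded analytic
function. This replaces \cite[Theorem 2.1]{step}, which rests on the theory
of completely regular growth.
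\item For Theorem \ref{t:constant}, Plancherel's formula shows that the Born
term dominates on high horizontal lines. This replaces
\cite[Lemma 4.1]{fro}. The one weighted estimate required is $O(|k|^{-1})$
and takes a few lines; its counterparts in \cite{chr04} have exponents $7/12$
and $5/12$.
\end{enumerate}
The two theorems are proved in Sections \ref{s:main} and \ref{s:constant}.
Section \ref{s:half} treats half-cylinders by reflection.

The one-dimensional asymptotics are due to Regge \cite{reg} and Zworski
\cite{zw}, with another proof in \cite{fro}. From \cite{fro,chr04} we also
take the idea of writing a reflection coefficient as a Fourier transform plus
a remainder. The comparison of a Blaschke phase with a counting function in
Lemma \ref{l:count} adapts a step in a classical proof of Levinson's density
theorem; see \cite[Section III.H]{koo}. Obtaining additivity of types from
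factorization is familiar from proofs of Titchmarsh's convolution theorem.
Other results on resonances for cylindrical ends can be found in
\cite{chr02,chr20}.

\section{Preliminaries and notation}

Constants $C$ may depend on $V$, $Y$ and the sheet. Let
$\mch=L^2([-b,b]\times Y)$, and write $\tilde r_l=r_j$ when
$\sigma_l^2=\nu_j^2$. On functions $u(x)\phi_l(y)$ the free resolvent
$R_0(z)$ is convolution in $x$ with
\begin{equation}\label{e:kernel}
\frac{i}{2\tilde r_l(z)}e^{i\tilde r_l(z)|x|}.
\end{equation}
It is holomorphic on each sheet. We let it act on $\mch$ by extension by zero
followed by restriction.

We use the standard facts about multiplicity. The multiplicity of a pole of
an operator family $A(z)$ is the dimension of the space of principal parts of
$A(z)u(z)$, with $u$ holomorphic; for a resolvent this is the rank of the
residue. It cannot increase when we add, or multiply by, a holomorphic
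family. Hence the identities
$$R_V=R_0-R_0(I+VR_0)^{-1}VR_0,\qquad (I+VR_0)^{-1}=I-VR_V$$
show that on a sheet $R_V$ and $(I+VR_0)^{-1}:\mch\to\mch$ have the same
poles, with multiplicity. If $K(z)$ is a holomorphic trace class family and
$\det(I-K)\not\equiv0$, the poles of $(I-K)^{-1}$ are the zeros of
$\det(I-K)$, with multiplicity \cite{gs}, \cite[Appendix C]{dz}.

Let $\mca$ be the class of functions $f\not\equiv0$ which are holomorphic
near the closed upper half-plane and satisfy there
\begin{equation}\label{e:class}
|f(\zeta)|\leq Ce^{A\Im\zeta}
\end{equation}
for some real $A$ and $C$. We recall the canonical factorization of the
bounded function $e^{iA\zeta}f$; see \cite[Sections II.5--6]{gar} or
\cite[Section 6.5]{boas}. No singular measure on $\Real$ occurs, since $f$ is
holomorphic across $\Real$.

\begin{thm}[Canonical factorization]\label{t:factor}
Let $f\in\mca$. Its zeros $\zeta_j$ in $\Im\zeta>0$ satisfy
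\begin{equation}\label{e:blaschke}
\sum_j\frac{\Im\zeta_j}{1+|\zeta_j|^2}<\infty,
\end{equation}
and $(1+s^2)^{-1}\log|f(s)|$ is integrable on $\Real$. If $B$ is the Blaschke
product with these zeros, there is a unique real number $h(f)\leq A$ such
that, for $t>0$,
$$\log|f(s+it)|=h(f)\,t+\log|B(s+it)|
+\frac1\pi\int_\Real\frac{t\,\log|f(\xi)|}{(s-\xi)^2+t^2}\,d\xi .$$
\end{thm}

Adding two such formulas gives
\begin{equation}\label{e:add}
h(fg)=h(f)+h(g).
\end{equation}
By Jensen's inequality and $|B|\leq1$, the function $e^{-h(f)t}|f(s+it)|$ is
at most the Poisson integral of $|f|$. Therefore
\begin{equation}\label{e:lines}
\|f(\cdot+it)\|_{L^p(\Real)}\leq e^{h(f)t}\|f\|_{L^p(\Real)},
\qquad p=2,\infty .
\end{equation}
In particular, $h(f)$ is the least $A$ for which a bound \eqref{e:class}
holds.

\begin{lemma}\label{l:count}
Let $f\in\mca$. Suppose that on the real axis $f$ has no zeros, $f'$ is
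bounded, and $f(s)=1+O(|s|^{-1})$. Then
$$n_f(r):=\#\{j:|\zeta_j|<r\}=\frac{h(f)}{\pi}\,r+o(r).$$
\end{lemma}

\begin{proof}
Write $h=h(f)$. On $\Real$ the function $u=\log|f|$ is Lipschitz and square
integrable. By Theorem \ref{t:factor},
$$f(\zeta)=c\,e^{-ih\zeta}B(\zeta)e^{U(\zeta)},\qquad |c|=1,\qquad
U(\zeta)=\frac1{\pi i}\int_\Real\frac{u(\xi)}{\xi-\zeta}\,d\xi .$$
The $\zeta_j$ have no finite limit point, so the product $B$ converges
locally uniformly near $\Real$ and has no zeros there. Hence $U$ extends
continuously to $\Real$. Splitting the following integral at $\xi=1$ gives
$$|\Im U(s+it)|=\frac1\pi\left|\int_0^\infty
\frac{\xi\,(u(s-\xi)-u(s+\xi))}{\xi^2+t^2}\,d\xi\right|
\leq\frac2\pi\bigl(\|u'\|_\infty+\|u\|_2\bigr).$$
A continuous argument of $f$ on $\Real$ is also bounded, because $f\to1$ at
both ends. So $\arg B$ increases by $2hr+O(1)$ along $[-r,r]$. The factor of
$B$ which vanishes at $\zeta$ contributes twice the angle under which
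$[-r,r]$ is seen from $\zeta$. This angle is
$$\theta_r(\zeta)=\arg\frac{\zeta-r}{\zeta+r}
=\arg\bigl(|\zeta|^2-r^2+2ir\Im\zeta\bigr)\in(0,\pi),$$
and we have shown that $\sum_j\theta_r(\zeta_j)=hr+O(1)$.

Fix $\lambda>1$. If $|\zeta|<r/\lambda$ or $|\zeta|\geq\lambda r$, then
$$\bigl|\theta_r(\zeta)-\pi\mathbf 1_{\{|\zeta|<r\}}\bigr|
=\arctan\frac{2r\Im\zeta}{\bigl||\zeta|^2-r^2\bigr|}
\leq C_\lambda\,r\,\frac{\Im\zeta}{r^2+|\zeta|^2}.$$
The sum of the right side over all the zeros is $o(r)$, by
\eqref{e:blaschke} and dominated convergence. Each zero with
$r/\lambda\leq|\zeta_j|<\lambda r$ contributes an angle between $0$ and
$\pi$. Thus
$$\pi n_f(r/\lambda)-o(r)\leq hr\leq\pi n_f(\lambda r)+o(r).$$
Divide by $r$, let $r\to\infty$, and then let $\lambda\downarrow1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

Write $\nu^2=\nu_{j_0}^2$, $\nu\geq0$. We use $k=s+it=-r_{j_0}(z)$ as the
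coordinate on the sheet. It ranges over the upper half-plane, less a possibly
empty slit contained in $i(0,\nu]$. Let $\kappa_l$ be the square root of
$k^2+\nu^2-\sigma_l^2$ with positive imaginary part. Then
$\tilde r_l=-\kappa_l$ for $l\in\tilde\mce$, and $\tilde r_l=\kappa_l$
otherwise. Since $\Im\kappa_l^2=\Im k^2$, the numbers $\kappa_l$ and $k$ lie
in the same closed quadrant, so
\begin{equation}\label{e:roots}
|\kappa_l-k|=\frac{|\nu^2-\sigma_l^2|}{|\kappa_l+k|}
\leq\frac{|\nu^2-\sigma_l^2|}{|k|}.
\end{equation}

Let $R(k)$ be the compression to $\mch$ of the $L^2$ resolvent
$(\Delta-k^2-\nu^2)^{-1}$. It is given by \eqref{e:kernel} with $\kappa_l$ in
place of $\tilde r_l$. On our sheet, therefore, $R_0=R-F$, where $F(k)$ has
kernel
\begin{equation}\label{e:F}
\sum_{l\in\tilde\mce}\frac{i}{\kappa_l}\cos\bigl(\kappa_l(x-x')\bigr)\,
\phi_l(y)\overline{\phi_l(y')} .
\end{equation}
We set
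$$T=(I+VR)^{-1}V,\qquad D=\det(I-TF),\qquad\Omega=\{k:t|k|>M\}.$$

\begin{lemma}\label{l:det}
If $M$ is large, $D$ is holomorphic in $\Omega$ and
\begin{equation}\label{e:D}
|D(k)-1|\leq\bigl(1+Ce^{2bt}/|k|\bigr)^{2N}-1 .
\end{equation}
The zeros of $D$ are the resonances in $\Omega$, with multiplicity.
\end{lemma}

\begin{proof}
For real $\xi$, both of $|k\pm\xi|$ are at least $t$ and one is at least
$|k|$. Thus $|\xi^2-k^2|\geq t|k|$. For large $M$ the spectral theorem gives
$\|R\|\leq(M-\nu^2)^{-1}$ and hence $\|VR\|\leq1/2$ in $\Omega$. So $T$ is
holomorphic and bounded there.

By \eqref{e:roots} and \eqref{e:F}, $F$ has rank at most $2N$ and norm at
most $Ce^{2bt}/|k|$. Consequently $D$ is a product of at most $2N$ factors
$1-\mu$ with $|\mu|\leq\|TF\|\leq Ce^{2bt}/|k|$. This gives \eqref{e:D}. The
last assertion follows from $I+VR_0=(I+VR)(I-TF)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
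By \eqref{e:D}, $D=1+O(|k|^{-1})$ at infinity in every strip
$0<\alpha\leq t\leq\alpha'$. A bounded part of the sheet is relatively
compact in $\hat Z$, and so contains only finitely many poles. Hence each
such strip contains only finitely many resonances.

Take any $a>1+\sqrt M$ such that $D$ has no zero on the line $t=a$, and let
$f(\zeta)=D(\zeta+ia)$. By \eqref{e:D}, $f$ satisfies \eqref{e:class} with
$A=4bN$. Also $f$ is bounded for $|\Im\zeta|\leq1$, so $f'$ is bounded on
$\Real$ by Cauchy's estimate. Thus Lemma \ref{l:count} applies. For each
$\alpha>0$, the first paragraph gives
$$n_f(r-a)-O_\alpha(1)\leq n_\alpha(r)\leq n_f(r+a)+O_\alpha(1).$$
This proves the asymptotic formula, with
\begin{equation}\label{e:c}
0\leq c_{V,\mce}=h(f)/\pi\leq4bN/\pi .
\end{equation}
Finally, for $j\in\mce$ the difference $r_j-r_{j_0}$ is bounded on the sheet,
by \eqref{e:roots}. Changing $j_0$ thus shifts $r$ and $\alpha$ by at most a
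bounded amount, and does not change the constant.
\end{proof}

\section{Determining $c_{V,\mce}$}\label{s:constant}

Here we prove Theorem \ref{t:constant}. We begin with a bound on the
operators $R_\pm=e^{\mp ikx}R(k)e^{\pm ikx}$ on $\mch$.

\begin{lemma}\label{l:weight}
For $k\in\Omega$ with $t\geq1$, we have $\|R_\pm\|\leq C/|k|$.
\end{lemma}

\begin{proof}
The operator $R_\pm$ is an orthogonal sum over the modes $\phi_l$. Put
$q=\Im\kappa_l$. By Young's inequality the $l$th summand has norm at most
$$J_l=\frac1{|\kappa_l|}\int_0^{2b}e^{-(q-t)x}\,dx .$$
For the finitely many $l$ with $\sigma_l^2<\nu^2$, \eqref{e:roots} gives
$J_l\leq C/|k|$. For the others $k^2-\kappa_l^2\geq0$, so
$$2q^2=|\kappa_l^2|-\Re\kappa_l^2\geq|k^2|-\Re k^2=2t^2,\qquad
q^2|\kappa_l|^2=s^2t^2+q^4\geq t^2|k|^2 .$$
Since $q\geq t\geq1$, we have $q-t\geq q/t-1$. Therefore
\[
J_l\leq\frac{e^{2b}}{|\kappa_l|}\int_0^\infty e^{-qx/t}\,dx
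=\frac{e^{2b}\,t}{q|\kappa_l|}\leq\frac{e^{2b}}{|k|}.\qedhere
\]
\end{proof}

Now assume the hypotheses of Theorem \ref{t:constant}, and view $\phi$ as an
element of $\mch$. Choose the number $a$ of Section \ref{s:main} so large
that $\|R_\pm V\|\leq1/2$ for $t\geq a$. In this half-plane the functions
$\psi_\pm=(I+R_\pm V)^{-1}\phi$ are holomorphic in $k$, and
\begin{equation}\label{e:psi}
\|\psi_\pm-\phi\|_\mch\leq C/|k|.
\end{equation}
From $T=V(I+RV)^{-1}$ and \eqref{e:F} we get
$$TFu=\frac{i}{2k}\sum_\pm e^{\pm ikx}V\psi_\pm
\int_Xe^{\mp ikx}\,\overline\phi\,u .$$
So $D$ is a $2\times2$ determinant:
\begin{equation}\label{e:two}
D=\Bigl(1-\frac{i\gamma_+}{2k}\Bigr)\Bigl(1-\frac{i\gamma_-}{2k}\Bigr)
+\frac{\beta_+\beta_-}{4k^2},
\end{equation}
where
$$\gamma_\pm=\int_XV\psi_\pm\overline\phi=O(1),\qquad
\beta_\pm=\int_Xe^{\pm2ikx}V\psi_\pm\overline\phi=O(e^{2bt}).$$
For a function $g$ on $t\geq a$ we abbreviate $h(g(\cdot+ia))$ to $h(g)$.

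\begin{lemma}\label{l:type}
Neither of $\beta_\pm$ vanishes identically, and $h(\beta_\pm)\geq2b$.
\end{lemma}

\begin{proof}
Let $m(t)=\|e^{\mp2tx}v\|_{L^2(\Real)}$. By \eqref{e:hyp} and the minimality
of $[-b,b]$, both $b$ and $-b$ lie in the essential support of $v$. So for
every $\delta>0$ there is a $c_\delta>0$ with
\begin{equation}\label{e:m}
m(t)\geq c_\delta\,e^{2(b-\delta)t},\qquad t\geq a .
\end{equation}
Using \eqref{e:hyp} where $|x|>b-\epsilon$, and then \eqref{e:m} with
$\delta=\epsilon$, we obtain
$$\|e^{\mp2tx}V\overline\phi\|_\mch\leq Cm(t)+Ce^{2(b-\epsilon)t}
\leq Cm(t).$$
By \eqref{e:psi} and the Cauchy--Schwarz inequality,
$$\Bigl|\beta_\pm(k)-\int_\Real e^{\pm2ikx}v(x)\,dx\Bigr|
\leq\frac{Cm(t)}{|k|}.$$
Take $L^2$ norms in $s=\Re k$. The integral has norm $\sqrt\pi\,m(t)$ by
Plancherel's formula, while $1/|k|$ has norm $\sqrt{\pi/t}$. Thus
$$\|\beta_\pm(\cdot+it)\|_{L^2(\Real)}
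=\sqrt\pi\,m(t)\bigl(1+O(t^{-1/2})\bigr),\qquad t\geq a .$$
This norm is finite for $t=a$, and is at least $c_\delta e^{2(b-\delta)t}$
for large $t$. Hence $\beta_\pm(\cdot+ia)\in\mca$, and \eqref{e:lines} with
$p=2$ gives $h(\beta_\pm)\geq2(b-\delta)$ for every $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:constant}]
The first term on the right of \eqref{e:two} is bounded, and
$|D|\leq Ce^{h(D)t}$ with $h(D)\geq0$. Hence
$|k^{-2}\beta_+\beta_-|\leq Ce^{h(D)t}$. The function $k^{-2}$ is bounded and
does not decay exponentially, so $h(k^{-2})=0$. By \eqref{e:add} and Lemma
\ref{l:type},
$$h(D)\geq h(k^{-2}\beta_+\beta_-)=h(\beta_+)+h(\beta_-)\geq4b .$$
Together with \eqref{e:c}, in which $N=1$, this gives $c_{V,\mce}=4b/\pi$.
\end{proof}

\section{Results for half-cylinders}\label{s:half}

The half-cylinder theorems of \cite[Section 5]{chr04} need no further
estimates. Consider $[0,\infty)\times Y$ with the Dirichlet or Neumann
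condition at $x=0$. Let $b$ be the least number with
$\supp V\subset[0,b]\times Y$, and define $n_\alpha$ as before.

\begin{thm}
On the half-cylinder, $n_\alpha(r)=c_{V,\mce}\,r+o_\alpha(r)$ for every
$\alpha>0$, with $0\leq c_{V,\mce}\leq2bN/\pi$. If $N=1$ and the inequality
in \eqref{e:hyp} holds for $b-\epsilon<x\leq b$, then $c_{V,\mce}=2b/\pi$.
\end{thm}

\begin{proof}
Extend $V$ evenly in $x$. The Neumann and Dirichlet problems are the
restrictions of the problem on $\Real\times Y$ to even and to odd functions.
These two subspaces are preserved by $V$, $R$ and $F$, so
$D=D_{\rm even}D_{\rm odd}$. By the addition formula for the cosine in
\eqref{e:F}, $F$ has rank at most $N$ on each of them. Section \ref{s:main}
therefore applies to each factor, with $N$ in place of $2N$. It gives the
asymptotics, with constants $c_{\rm even},c_{\rm odd}\in[0,2bN/\pi]$.

Under the additional hypotheses, Theorem \ref{t:constant} gives
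$c_{\rm even}+c_{\rm odd}=4b/\pi$. Both constants must then equal $2b/\pi$.
\end{proof}

\end{document}
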